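\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Total variation on unstructured meshes]{Total variation bounds for finite volume schemes;\\ the case of unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine in which sense finite volume schemes for nonlinear scalar conservation laws in $\R^N$ are stable in $BV$ when the mesh is unstructured. For explicit monotone schemes, and more generally E-schemes, on quasi-uniform meshes, we prove that the total variation, weighted by the numerical viscosity and integrated in time, is bounded independently of the mesh size $h$. The classical weak $BV$ inequality gives only $h^{-1/2}$. In particular, the Lax--Friedrichs approximations are bounded in $BV(\R^N\times(0,T))$. The integration in time cannot be removed: in every dimension $N\ge2$ their variation at a given time can be as large as $|\log h|^{1/2}$. The upper bound is obtained at the kinetic level with test functions that follow the characteristics, an idea taken from the theory of conservation laws with rough fluxes.
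\end{abstract}

\maketitle

\section{Introduction}

We study the total variation of finite volume approximations of scalar conservation laws on unstructured meshes. We show that a bound independent of the mesh size holds in space and time, and that no such bound holds at a fixed time.

\smallskip

The method comes from the work of Lions, Perthame and Souganidis \cite{LPS} on rough fluxes. They test the kinetic formulation with functions transported by the characteristics, work on short time intervals, and charge the errors to the defect measure. In particular, they bound that measure by means of a transported test function which increases in the velocity variable. In our setting the irregularity is in the mesh and not in the time dependence, and we use a test function of this kind to bound the jumps of the numerical solution.

\smallskip

Let ${\bf A}$ be a flux with $\dv_x{\bf A}=0$, for example ${\bf A}(u)$, or ${\bf v}(x,t)f(u)$ with $\dv{\bf v}=0$. The problem to be approximated is
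\begin{equation}\label{scl}
\begin{cases}
u_t+\dv{\bf A}(x,t,u)=0 \ \text{ in } \ \R^N\times(0,\infty),\\
u=u^0\in (L^1\cap L^\infty\cap BV)(\R^N) \ \text{ on } \ \R^N\times\{0\}.
\end{cases}
\end{equation}
A scheme with time step $\tau$ produces functions $u_h^n$, equal to a constant $u^n_K$ on each cell $K$ of a mesh of size $h$. If $\sigma_{KK'}$ is the face between two cells and $Q^n_{KK'}\geq0$ is the numerical viscosity on that face, we set
\begin{equation}\label{V}
\TV(u_h^n)=\sum_{\{K,K'\}}|\sigma_{KK'}|\,|u^n_K-u^n_{K'}|,\qquad
\cV^n=\sum_{\{K,K'\}}|\sigma_{KK'}|\,Q^n_{KK'}\,|u^n_K-u^n_{K'}|.
\end{equation}
For the Lax--Friedrichs scheme the viscosity is a constant $Q>0$, and $\cV^n=Q\TV(u_h^n)$.

\smallskip

On Cartesian grids, and for ${\bf A}={\bf A}(u)$, monotone schemes do not increase the total variation; see Conway and Smoller \cite{CS}, Crandall and Majda \cite{CM} and Sanders \cite{Sa}. The proofs depend on the product structure of the grid. On general meshes the theory has been built on a substitute, the weak $BV$ inequality, which bounds, locally in space, quantities like $\sum_n\tau\cV^n$ by $Ch^{-1/2}$. We refer to Champier, Gallou\"et and Herbin \cite{CGH}, Cockburn, Coquel and LeFloch \cite{CCL}, Vila \cite{Vi}, Chainais-Hillairet \cite{CH} and the monograph of Eymard, Gallou\"et and Herbin \cite{EGH}. To our knowledge, no bound uniform in $h$ has been available for nonlinear fluxes on such meshes, even for the Lax--Friedrichs scheme. The issue is discussed in \cite{EGH,CMS,Re}.

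\smallskip

We prove two results. The first, Theorem \ref{th:main}, is that, for every E-scheme on a quasi-uniform mesh under a strict CFL condition,
\begin{equation}\label{intro1}
\sum_{n\tau<T}\tau\,\cV^n\le C\,\|u^0\|_{BV},
\end{equation}
with $C$ independent of $h\le1$. The flux need not be convex or genuinely nonlinear. It follows that the Lax--Friedrichs approximations are bounded in $BV(\R^N\times(0,T))$. The second, Theorem \ref{th:counter}, is that for the same scheme, in any dimension $N\ge2$, one can have
\begin{equation}\label{intro2}
\TV(u_h^n)\ge c\,|\log h|^{1/2}\quad\text{for}\quad n=\lfloor1/\tau\rfloor .
\end{equation}
This occurs for linear advection of the characteristic function of a cube, however large the viscosity is. In the plane the meshes are conforming and consist of congruent right triangles. We do not determine the largest possible growth at a fixed time.

\smallskip

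Two obstacles arise in adapting the argument of \cite{LPS}. First, a transported test function ceases to be monotone in the velocity once characteristics cross. We therefore let its level sets evolve as graphs of entropy solutions, following Brenier \cite{Br}. Second, the resulting function is flat in the velocity across shocks, where it detects no dissipation. We therefore average the level sets with one another after each time step. Diffusion in the level parameter was used, for other purposes, by Giga \cite{Gi}, Tsai, Giga and Osher \cite{TGO} and Brenier \cite{Br}. The main point here is Lemma \ref{lem:key}: whatever the shape of the test function, either the defect measure or the averaging produces a gain which is \emph{linear} in the jumps.

\smallskip

The closest earlier results concern the upwind scheme for linear fluxes. Its viscosity vanishes on faces parallel to the flow, and Despr\'es \cite{De} showed that its unweighted variation can be unbounded. This is the reason for the weight in \eqref{V}. That mechanism is absent in \eqref{intro2}, where all faces have the same viscosity. Merlet and Vovelle \cite{MV} overcame the loss of $h^{-1/2}$ for the linear upwind scheme by an argument which uses the linearity, and we claim no novelty for \eqref{intro1} in that case.

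\subsection*{Organization of the paper}
Section \ref{sec:kf} contains the assumptions, the facts we need about entropy solutions, and the scheme with its defect measure. The test functions are constructed in Section \ref{sec:tech}. We prove \eqref{intro1} in Section \ref{sec:bv} and \eqref{intro2} in Section \ref{sec:counter}.

\section{The kinetic formulation and finite volume schemes}\label{sec:kf}

\subsection*{Assumptions}
We write ${\bf a}(x,t,\xi)=\partial_\xi{\bf A}(x,t,\xi)$ and suppose that
\begin{equation}\label{flux}
{\bf A}\in C^1(\R^N\times[0,\infty)\times\R;\R^N),\qquad \dv_x{\bf A}=0,\qquad {\bf a}\ \text{ is locally Lipschitz},
\end{equation}
and that, for some $L>0$ and $\Lambda\ge0$,
\begin{equation}\label{lip}
|{\bf a}|\le L,\qquad |{\bf a}(x,t,\xi)-{\bf a}(y,t',\xi)|\le\Lambda\big(|x-y|+L|t-t'|\big).
\end{equation}
The schemes below obey the maximum principle. Hence it is enough to have \eqref{lip} for $\xi$ near the range of $u^0$, since ${\bf a}$ can be multiplied by a cutoff in $\xi$.

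The mesh is a locally finite partition of $\R^N$ into bounded Lipschitz polyhedra $K$. Two neighbors $K,K'$ share a flat face $\sigma_{KK'}$, whose unit normal from $K$ to $K'$ is $\nu_{KK'}$. Sums over $K'$ run over the neighbors of $K$, and sums over $\{K,K'\}$ count each face once. We assume that, for some $\kappa>0$ and $\gamma\in(0,1)$ and all $K$,
\begin{equation}\label{mesh}
\operatorname{diam}K\le h,\qquad h|\partial K|\le\kappa|K|,
\end{equation}
\begin{equation}\label{cfl}
L\tau|\partial K|\le(1-\gamma)|K|.
\end{equation}
The second part of \eqref{mesh} follows from the usual conditions $|K|\ge\alpha h^N$ and $|\partial K|\le h^{N-1}/\alpha$ of \cite{EGH}. The divergence theorem gives $N|K|\le h|\partial K|$, so that $L\tau\le h$. We write $t_n=n\tau$.

\subsection*{Entropy solutions and the kinetic formulation}
We use the following classical facts; see Kruzhkov \cite{Kr} and \cite{CH}. Under \eqref{flux} and \eqref{lip}, every bounded datum at a time $t'\ge0$ gives rise to a unique bounded entropy solution, which is continuous in time with values in $L^1_{\rm loc}$. Constants are entropy solutions. Any two entropy solutions satisfy, in the sense of distributions,
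\begin{equation}\label{kato}
\partial_t(v_1-v_2)_++\dv\big[{\bf 1}_{\{v_1>v_2\}}\big({\bf A}(x,t,v_1)-{\bf A}(x,t,v_2)\big)\big]\le0 .
\end{equation}
The speed of propagation is at most $L$: a constant upper or lower bound which holds on a ball of radius $r$ at time $t'$ holds on the concentric ball of radius $r-L(t-t')$ at time $t$. The integral of an integrable solution is conserved.

To explain the proof, recall the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}. The function $\chi={\bf 1}_{\{u>\xi\}}-{\bf 1}_{\{0>\xi\}}$ solves $\chi_t+{\bf a}\cdot D_x\chi=\partial_\xi m$ with $m\ge0$. If
\begin{equation}\label{transport}
Y_t+{\bf a}\cdot D_xY=0\quad\text{and}\quad\partial_\xi Y\ge0,
\end{equation}
then, formally, $\iint Y\chi$ decreases at the rate $\iint m\,\partial_\xi Y$. For a scheme, the choice $Y=\xi$ gives a control which is at best quadratic in the jumps, and this is the weak $BV$ inequality. We will use a $Y$ adapted to the initial datum. No formal computation enters the proofs.

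\subsection*{The scheme}
Let $A^n_{KK'}(\xi)$ be the mean of ${\bf A}(\cdot,\cdot,\xi)\cdot\nu_{KK'}$ over $\sigma_{KK'}\times(t_n,t_{n+1})$. By \eqref{flux},
\begin{equation}\label{divfree}
\sum_{K'}|\sigma_{KK'}|A^n_{KK'}(\xi)=0\quad\text{for all }\xi.
\end{equation}
The scheme is
\begin{equation}\label{scheme}
u_K^{n+1}=u_K^n-\frac{\tau}{|K|}\sum_{K'}|\sigma_{KK'}|F^n_{KK'}(u^n_K,u^n_{K'}),
\end{equation}
where $F^n_{KK'}(v,w)=-F^n_{K'K}(w,v)$ and $F^n_{KK'}(v,v)=A^n_{KK'}(v)$. Dropping the indices, we define the numerical viscosity for $v\ne w$ by
$$
F(v,w)=\tfrac12\big(A(v)+A(w)\big)-\tfrac12Q(v,w)(w-v),
$$
and we assume that
\begin{equation}\label{E}
(w-v)\big(A(\xi)-F(v,w)\big)\ge0\ \text{ for $\xi$ between $v$ and $w$},\qquad Q(v,w)\le L.
\end{equation}
These are the E-fluxes of Osher \cite{Os}. In \eqref{V}, $Q^n_{KK'}$ is evaluated at $(u^n_K,u^n_{K'})$. The first condition in \eqref{E} implies that
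\begin{equation}\label{Q}
|A(v)-F(v,w)|+|A(w)-F(v,w)|=Q(v,w)\,|w-v|.
\end{equation}
Every monotone flux, such as those of Godunov and Engquist--Osher, satisfies \eqref{E} if $L$ is at least the sum of its two Lipschitz constants. The Lax--Friedrichs flux is the one with $Q$ constant and $Q\ge\sup|{\bf a}|$; for it we take $L=Q$.

\subsection*{The defect measure of the scheme}
We fix $n$ and write the scheme as a convex combination, in the manner of \cite{HLL,Ta}. Set
$$
\lambda_{KK'}=\frac{L\tau|\sigma_{KK'}|}{|K|},\qquad
z_{KK'}=u^n_K+\frac1L\big(A^n_{KK'}(u_K^n)-F^n_{KK'}(u^n_K,u^n_{K'})\big).
$$
Let $Z_K$ be a random variable equal to $z_{KK'}$ with probability $\lambda_{KK'}$ and to $u_K^n$ with the remaining probability, which is at least $\gamma$. It follows from \eqref{divfree} and \eqref{Q} that
\begin{equation}\label{Z}
u_K^{n+1}=\E Z_K\qquad\text{and}\qquad\sum_K|K|\,\E|Z_K-u^n_K|=\tau\cV^n.
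\end{equation}
For a random variable $Z$ with finitely many values, let
\begin{equation}\label{m}
m_Z(\xi)=\E(Z-\xi)_+-(\E Z-\xi)_+=\min\big(\E(Z-\xi)_+,\E(\xi-Z)_+\big).
\end{equation}
Then $m_Z\geq0$ and $\partial_\xi m_Z={\bf 1}_{\{\E Z>\xi\}}-\E{\bf 1}_{\{Z>\xi\}}$. Thus $m_{Z_K}$ is the kinetic defect measure created in $K$ when $Z_K$ is replaced by its mean; compare Makridakis and Perthame \cite{MP}. The next lemma is a form of the interface entropy inequality of \cite{HLL,Ta}.

\begin{lemma}\label{lem:face}
For every face and every nondecreasing $G:\R\to\R$,
$$
\int_{u^n_K}^{u^n_{K'}}(A^n_{KK'})'\,G\,d\xi\le-L\int_{u^n_K}^{z_{KK'}}G\,d\xi-L\int_{u^n_{K'}}^{z_{K'K}}G\,d\xi .
$$
\end{lemma}

\begin{proof}
The claim is symmetric in $K,K'$ and trivial if the two values agree, so let $v=u_K^n<w=u_{K'}^n$. The function $r=A-F(v,w)$ is nonnegative and $L$-Lipschitz on $[v,w]$. We have $z_{KK'}=v+r(v)/L$ and $z_{K'K}=w-r(w)/L$, and $Q\le L$ gives $v\le z_{KK'}\le z_{K'K}\le w$. Therefore
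$$
r_0(\xi)=L(z_{KK'}-\xi)_++L(\xi-z_{K'K})_+
$$
satisfies $r_0\le r$ on $[v,w]$, with equality at both ends. Hence $\int_v^w(r-r_0)'G\,d\xi=-\int_v^w(r-r_0)\,dG\le0$, which is the claim.
\end{proof}

If $u^0_h$ has compact support, so does every $u_h^n$, and
\begin{equation}\label{L1}
\|u_h^n\|_1\le\|u_h^0\|_1 .
\end{equation}
Indeed, by Jensen's inequality and Lemma \ref{lem:face} with $G=\operatorname{sgn}$,
$$
\|u_h^{n+1}\|_1-\|u_h^n\|_1\le\tau\sum_K\sum_{K'}|\sigma_{KK'}|\int_0^{u_K^n}(A^n_{KK'})'\operatorname{sgn}\xi\,d\xi,
$$
and the right-hand side vanishes by \eqref{divfree}.

\section{Some technical results}\label{sec:tech}

\subsection*{The test functions}
We describe a test function through its level sets.

\begin{definition}
A function $U:\R^N\times\R\to\R$ is an ordered family of slope $c$ if each $U(\cdot,s)$ is measurable, bounded and exponentially decaying at infinity, $U(x,s)\to\pm\infty$ as $s\to\pm\infty$ for each $x$, and
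\begin{equation}\label{cone}
U(x,s)\le U(y,s')\quad\text{whenever}\quad s'-s>c|x-y|.
\end{equation}
Its test function is $Y(x,\xi)=\sup\{s:U(x,s)\le\xi\}$.
\end{definition}

The function $Y$ is finite, nondecreasing in $\xi$ and, by \eqref{cone}, $c$-Lipschitz in $x$. Moreover $U(x,s)\le\xi$ for $s<Y(x,\xi)$, and $U(x,s)>\xi$ for $s>Y(x,\xi)$. The associated entropy is
\begin{equation}\label{Phi}
\begin{aligned}
\Phi[U](x,v)&=\int_0^\infty(v-U(x,s))_+\,ds+\int_{-\infty}^0(U(x,s)-v)_+\,ds\\
&=\int_{-\infty}^vY_+(x,\xi)\,d\xi+\int_v^\infty Y_-(x,\xi)\,d\xi ,
\end{aligned}
\end{equation}
where $Y_\pm=\max(\pm Y,0)$. Only the $\xi$ between $U(x,0)$ and $v$ contribute. Thus $\Phi[U]$ is nonnegative and convex in $v$, with derivative $Y$. The first line of \eqref{Phi} also gives
\begin{equation}\label{D}
\E\,\Phi[U](x,Z)-\Phi[U](x,\E Z)=\int_\R m_Z(U(x,s))\,ds .
\end{equation}

\subsection*{The characteristics}
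If each $U(\cdot,s)$ evolves by the conservation law, its graph follows the characteristics while it is smooth, and $Y$ solves \eqref{transport}. The next lemma records what survives the formation of shocks. For fluxes independent of $(x,t)$, Lipschitz bounds of this type are in \cite{Br}.

\begin{lemma}\label{lem:char}
Assume \eqref{flux} and \eqref{lip}. Let $U$ be an ordered family of slope $c$, and let $V(\cdot,s,\cdot)$ be the entropy solution with $V(\cdot,s,t')=U(\cdot,s)$. For suitable representatives and all $t\ge t'$, $V(t)=V(\cdot,\cdot,t)$ is an ordered family of slope $c(t)=ce^{\Lambda(t-t')}$. Its test function satisfies, for $t'\le t_1\le t_2$,
\begin{equation}\label{Ylip}
|Y(x,\xi,t_1)-Y(y,\xi,t_2)|\le c(t_2)\big(|x-y|+L(t_2-t_1)\big).
\end{equation}
For each constant $v$, the functions $\Phi(x,v,t)=\Phi[V(t)](x,v)$ and
$$
\Psi(x,v,t)=\int_{-\infty}^v{\bf a}\,Y_+\,d\xi+\int_v^\infty{\bf a}\,Y_-\,d\xi
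$$
are locally Lipschitz in $(x,t)$, and
\begin{equation}\label{entropy}
\partial_t\Phi+\dv_x\Psi\le0\quad\text{a.e.}
\end{equation}
For $v=0$ both decay exponentially in $x$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
Fix $s<s'$ and put $r=(s'-s)/c$. Since $\dv_x{\bf A}=0$, both $V(x,s,t)$ and $V(y,s',t)$ are entropy solutions, in the variables $(x,y)\in\R^{2N}$, of the conservation law with flux $({\bf A}(x,t,\cdot),{\bf A}(y,t,\cdot))$. By \eqref{kato}, $w=(V(x,s,t)-V(y,s',t))_+$ satisfies
$$
w_t+\dv_x(\beta_1w)+\dv_y(\beta_2w)\le0 .
$$
Here $\beta_1$ and $\beta_2$ are the means of ${\bf a}(x,t,\cdot)$ and ${\bf a}(y,t,\cdot)$ over the same interval, so $|\beta_1|\le L$ and $|\beta_1-\beta_2|\le\Lambda|x-y|$. The function
$$
\psi=\big(r-e^{\Lambda(t-t')}|x-y|\big)_+\,e^{-|x|-Lt}
$$
therefore satisfies $\psi_t+\beta_1\cdot D_x\psi+\beta_2\cdot D_y\psi\le0$. It follows that $\iint w\psi\,dxdy$ does not increase, and it vanishes at $t'$. This proves \eqref{cone} for $V(t)$, with slope $c(t)$, for almost all $(x,y)$. For $t>t'$ we define $V(x,s,t)$ at every $x$ as the upper limit of its means over balls shrinking to $x$. Then \eqref{cone} holds everywhere.

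Next let $\eta>c(t_1)L(t_2-t_1)$. On the ball of center $x$ and radius $\eta/c(t_1)$, the function $V(\cdot,s,t_1)$ lies between the two constants $V(x,s\pm\eta,t_1)$. By the finite speed of propagation,
$$
V(x,s-\eta,t_1)\le V(x,s,t_2)\le V(x,s+\eta,t_1).
$$
This gives the limits as $s\to\pm\infty$ and, together with \eqref{cone}, it gives \eqref{Ylip}. The exponential decay of $V(\cdot,s,t)$ also follows from the finite speed of propagation.

The integrals defining $\Phi$ and $\Psi$ extend over the interval between $v$ and $V(x,0,t)$. Their regularity and decay thus follow from \eqref{lip} and \eqref{Ylip}, the latter showing that $Y$ grows at most linearly in $x$. Finally, we apply \eqref{kato} to the pair $(v,V(\cdot,s,\cdot))$ for $s>0$ and to the reversed pair for $s<0$. Integrating in $s$ gives \eqref{entropy}.
\end{proof}

\subsection*{The averaging}
For $\ell>0$ and $0<p\le1/4$, let
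\begin{equation}\label{P}
Pf(s)=(1-2p)f(s)+pf(s+3\ell)+pf(s-3\ell).
\end{equation}
Acting in $s$, the operator $P$ preserves the ordered families of a given slope. If $V:\R\to\R$ is nondecreasing with limits $\pm\infty$, $v\in\R$ and $f=v-V$, we define
$$
\cG(V,v)=\int_\R\min\big(P(f_+),P(f_-)\big)\,ds .
$$
The integrand equals both $P(f_+)-(Pf)_+$ and $P(f_-)-(Pf)_-$. Moreover,
$$
\int_0^\infty\big(P(f_+)-f_+\big)ds+\int_{-\infty}^0\big(P(f_-)-f_-\big)ds=p\int_{-3\ell}^0f\,ds-p\int_0^{3\ell}f\,ds .
$$
Hence, for every ordered family $V$,
\begin{equation}\label{average}
\Phi[PV](x,v)=\Phi[V](x,v)-\cG(V(x,\cdot),v)+p\int_0^{3\ell}\big(V(x,s)-V(x,s-3\ell)\big)ds .
\end{equation}
Note that the last term does not depend on $v$. Neither of the gains in \eqref{D} and \eqref{average} controls the jumps by itself, but their sum does.

\begin{lemma}\label{lem:key}
Let $Z$ take finitely many values, and let $v\in\R$ be such that $\lambda:=\mathbb P(Z\ne v)\le\min(1-\gamma,4p)$. For every nondecreasing $V:\R\to\R$ with limits $\pm\infty$,
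$$
\int_\R m_Z(V(s))\,ds+\cG(V,\E Z)\ge\frac{\gamma\ell}{32}\,\E|Z-v| .
$$
\end{lemma}

\begin{proof}
Write $\bar z=\E Z$ and $D=m_Z(\bar z)=\frac12\E|Z-\bar z|$. Since $\gamma|v-\bar z|\le\E|Z-\bar z|$, we have $\E|Z-v|\le4D/\gamma$. It is thus enough to bound the left-hand side from below by $\ell D/8$.

Replacing $(Z,v,V(s))$ by $(-Z,-v,-V(-s))$ if necessary, we may assume that $v\le\bar z$. By \eqref{m}, $m_Z$ is $1$-Lipschitz on $\R$. It is $\lambda$-Lipschitz on $[\bar z,\infty)$, where its derivative is $-\mathbb P(Z>\xi)$. Choose $s_0$ such that $V\le\bar z$ on $(-\infty,s_0)$ and $V\ge\bar z$ on $(s_0,\infty)$, and set
$$
\alpha=V(s_0+\ell)-\bar z,\qquad\beta=\bar z-V(s_0-\ell).
$$
If $\beta\le D/2$, then $m_Z(V)\ge D/2$ on $(s_0-\ell,s_0)$. If $\lambda\alpha\le D/2$, the same holds on $(s_0,s_0+\ell)$. In both cases the first term is at least $\ell D/2$.

In the remaining case $\beta>D/2$ and $\lambda\alpha>D/2$. With $f=\bar z-V$ and $s\in(s_0-2\ell,s_0-\ell)$, we then have
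$$
P(f_+)(s)\ge(1-2p)\beta\ge D/4,\qquad P(f_-)(s)\ge pf_-(s+3\ell)\ge p\alpha\ge D/8 .
$$
Therefore $\cG(V,\bar z)\ge\ell D/8$.
\end{proof}

\subsection*{The initial family}
It remains to fit a family to the initial datum.

\begin{lemma}\label{lem:init}
Let $v^0\in (L^\infty\cap BV)(\R^N)$ be compactly supported and not zero, and let $\e>0$. There are an ordered family $U^0$ of slope $2$ and a number $0<B\le(N+1)\TV(v^0)$ such that, with $C=C(N)$,
\begin{equation}\label{init}
\int\big(U^0(x,s)-v^0(x)\big)dx=\e B\sinh(s/\e),\qquad\int\Phi[U^0](x,v^0(x))\,dx\le C\e^2B .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the probability density proportional to $e^{-|x|/\e}$, and set
$$
\bar v=\rho*v^0,\qquad f=v^0-\bar v,\qquad b=\rho*\big(|Dv^0|+\e^{-1}|f|\big),\qquad B=\int b\,dx .
$$
Since $\int|x|\rho\,dx=N\e$, we have $\|f\|_1\le N\e\TV(v^0)$, which gives the bound on $B$. The functions $\bar v$ and $b>0$ are bounded and decay exponentially. They satisfy $|D\bar v|\le b$ and $b(x)\le e^{|x-y|/\e}b(y)$. Define
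$$
U^0(x,s)=\bar v(x)+\e\,b(x)\sinh(s/\e).
$$
Then $|D_xU^0|\le b\,(1+|\sinh(s/\e)|)\le2\partial_sU^0$. Thus $U^0$ is an ordered family of slope $2$, and the first part of \eqref{init} holds.

With $q=1+1/N$ we have
$$
\Phi[U^0](x,v^0)=\int_0^\infty\big(|f|-\e b\sinh(s/\e)\big)_+ds\le\e|f|\sinh^{-1}\Big(\frac{|f|}{\e b}\Big)\le C\e|f|^q(\e b)^{1-q}.
$$
Let $I$ be an open cube of side $\e$ and $b_I=\inf_Ib$. The definition of $b$ and its two properties above yield
$$
|Df|(I)+\e^{-1}\int_I|f|\,dx\le C\e^Nb_I .
$$
The embedding $BV\subset L^q$ on the unit cube, rescaled to $I$, then gives $\int_I|f|^qdx\le C\e^N(\e b_I)^q$. Hence $\int_I\Phi[U^0](x,v^0)\,dx\le C\e^{N+2}b_I\le C\e^2\int_Ib\,dx$. We conclude by summing over a tiling of $\R^N$.
\end{proof}

\section{The bound on the variation in space and time}\label{sec:bv}

\subsection*{The result}
The estimate which replaces the weak $BV$ inequality is the following.

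\begin{theorem}\label{th:main}
Assume \eqref{flux}, \eqref{lip}, \eqref{mesh}, \eqref{cfl} and \eqref{E}. Let $u_h^n$ be given by \eqref{scheme}, starting from any integrable $u_h^0$ which is constant on the cells. There is $C$, depending only on $N$, such that, for every integer $M\ge1$ and $T=M\tau$,
\begin{equation}\label{main}
\sum_{n=0}^{M-1}\tau\,\cV^n\le\frac{C}{\gamma^2}\,e^{\Lambda T}(h+\kappa LT)\TV(u_h^0)+2\kappa\Lambda T\|u_h^0\|_1 .
\end{equation}
\end{theorem}

If ${\bf A}={\bf A}(u)$, then $\Lambda=0$, and the time average of $\cV^n$ is bounded uniformly for all $T\ge h/L$.

\begin{corollary}\label{cor}
In addition, let $u_K^0$ be the mean of $u^0$ over $K$, let $h\le1$, and assume that $Q\ge Q_0>0$ on all faces, as is the case for the Lax--Friedrichs scheme. Then the function $u_h$, equal to $u_h^n$ for $t_n\le t<t_{n+1}$, satisfies
$$
\|u_h\|_{BV(\R^N\times(0,T))}\le C\big(\TV(u^0)+\|u^0\|_1\big),
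$$
where $C$ depends only on $N,\kappa,\gamma,L,\Lambda,Q_0$ and $T$.
\end{corollary}

\subsection*{The proof}
We follow the entropy $\Phi$ of the numerical solution. In each time step the family is transported and then averaged. Since the test function varies by $O(h)$ over a cell, the scheme creates an error of order $h\tau\cV^n$. With $\ell$ a large multiple of $h$, Lemma \ref{lem:key} provides a gain which is twice as large. The cost of the averaging can be computed exactly from the conservation of mass.

\begin{proof}[The proof of Theorem \ref{th:main}]
{\it The general set up.} We may assume that $u_h^0$ has compact support. Indeed, multiply $u^0_K$ by $\psi(x_K/R)$, where $x_K\in K$ and $0\le\psi\le1$ is a Lipschitz cutoff equal to $1$ near the origin. This does not increase the $L^1$ norm, and it increases the variation by at most $C\kappa\|u^0_h\|_1/R$. Each $u_K^n$ depends on finitely many initial values, so \eqref{main} and \eqref{L1} pass to the limit $R\to\infty$ by Fatou's lemma. We may also assume that $u_h^0\ne0$.

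We choose
$$
\delta=4e^{\Lambda T}h,\qquad\ell=\frac{64\delta}{\gamma},\qquad p=\frac14\min\Big(1,\frac{\kappa L\tau}{h}\Big),\qquad\e=3\ell\sqrt{1+pM}.
$$
By \eqref{mesh} and \eqref{cfl}, $\sum_{K'}\lambda_{KK'}\le\min(1-\gamma,4p)$. Thus Lemma \ref{lem:key} applies to $Z_K$ with $v=u_K^n$, and its constant is $\gamma\ell/32=2\delta$.

Let $U^0$ be given by Lemma \ref{lem:init} with $v^0=u_h^0$. Given $U^n$, let $V$ be the evolution of Lemma \ref{lem:char} with $V(t_n)=U^n$, and put $U^{n+1}=PV(t_{n+1})$. By induction $U^n$ has slope $2e^{\Lambda t_n}$. We study the finite, nonnegative quantity
$$
E^n=\int\Phi[U^n](x,u_h^n(x))\,dx .
$$
Fix $n<M$, and let $Y,\Phi,\Psi$ be associated with $V$ on $[t_n,t_{n+1}]$. Since $L\tau\le h$, \eqref{Ylip} shows that, for all $K$ and $\xi$,
\begin{equation}\label{osc}
\text{the oscillation of $Y(\cdot,\xi,\cdot)$ on $\overline K\times[t_n,t_{n+1}]$ is at most $\delta$.}
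\end{equation}
We denote by $Y_{KK'}(\xi)$ the mean of $Y(\cdot,\xi,\cdot)$ over $\sigma_{KK'}\times(t_n,t_{n+1})$. It is nondecreasing in $\xi$.

\smallskip

\noindent{\it The transport.} We integrate \eqref{entropy}, with $v=u_K^n$, over $K\times(t_n,t_{n+1})$ and sum over $K$. The sums converge absolutely because $u^n_K=0$ for all but finitely many $K$. Since $\partial_v\Psi={\bf a}Y$, we obtain
$$
\int\Phi(x,u_h^n,t_{n+1})\,dx-E^n\le\sum_{\{K,K'\}}\int_{t_n}^{t_{n+1}}\!\!\int_{\sigma_{KK'}}\int_{u_K^n}^{u_{K'}^n}{\bf a}\cdot\nu_{KK'}\,Y\,d\xi\,dS\,dt .
$$
On $\sigma_{KK'}\times(t_n,t_{n+1})$ the oscillation of ${\bf a}\cdot\nu_{KK'}$ is at most $2\Lambda h$. By \eqref{osc}, the mean of ${\bf a}\cdot\nu_{KK'}Y$ therefore differs from the product of the means, $(A^n_{KK'})'Y_{KK'}$, by at most $2\Lambda h\delta$. The total error in this replacement is at most $2\Lambda\delta\tau h\TV(u_h^n)$, and
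$$
h\TV(u_h^n)\le\sum_Kh|\partial K||u_K^n|\le\kappa\|u_h^0\|_1
$$
by \eqref{mesh} and \eqref{L1}. Lemma \ref{lem:face}, with $G=Y_{KK'}$, now gives
\begin{equation}\label{step1}
\int\Phi(x,u_h^n,t_{n+1})\,dx-E^n\le-\sum_K|K|\sum_{K'}\lambda_{KK'}\int_{u_K^n}^{z_{KK'}}Y_{KK'}\,d\xi+2\kappa\Lambda\delta\tau\|u_h^0\|_1 .
\end{equation}

\smallskip

\noindent{\it The update of the numerical solution.} For $x\in K$ let
$$
\cD(x)=\int_\R m_{Z_K}(V(x,s,t_{n+1}))\,ds .
$$
By \eqref{Z} and \eqref{D},
$$
\Phi(x,u_K^{n+1},t_{n+1})-\Phi(x,u_K^n,t_{n+1})=\sum_{K'}\lambda_{KK'}\int_{u_K^n}^{z_{KK'}}Y(x,\xi,t_{n+1})\,d\xi-\cD(x).
$$
We integrate in $x$ and add the result to \eqref{step1}. Since $|Y(x,\xi,t_{n+1})-Y_{KK'}(\xi)|\le\delta$ for $x\in K$, the second identity in \eqref{Z} yields
\begin{equation}\label{step2}
\int\Phi(x,u_h^{n+1},t_{n+1})\,dx-E^n\le\delta\tau\cV^n-\int\cD\,dx+2\kappa\Lambda\delta\tau\|u_h^0\|_1 .
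\end{equation}

\smallskip

\noindent{\it The averaging.} For $x\in K$ let $\cG(x)=\cG(V(x,\cdot,t_{n+1}),u_K^{n+1})$. By \eqref{average},
\begin{equation}\label{step3}
E^{n+1}=\int\Phi(x,u_h^{n+1},t_{n+1})\,dx-\int\cG\,dx+R^n,
\end{equation}
where
$$
R^n=p\int_0^{3\ell}\!\!\int\big(V(x,s,t_{n+1})-V(x,s-3\ell,t_{n+1})\big)dx\,ds .
$$
Lemma \ref{lem:key} and \eqref{Z} give $\int(\cD+\cG)\,dx\ge2\delta\tau\cV^n$. Combining this with \eqref{step2} and \eqref{step3}, we find
\begin{equation}\label{onestep}
E^{n+1}+\delta\tau\cV^n\le E^n+R^n+2\kappa\Lambda\delta\tau\|u_h^0\|_1 .
\end{equation}

\smallskip

\noindent{\it The cost of the averaging.} The conservation law preserves the integral in $x$. The operator $P$ preserves constants and multiplies $\sinh(s/\e)$ by $\mu=1+2p(\cosh(3\ell/\e)-1)$. Hence, by \eqref{init},
$$
\int\big(V(x,s,t_{n+1})-u_h^0(x)\big)dx=\e B\mu^n\sinh(s/\e),
$$
and so $R^n=\e^2B(\mu-1)\mu^n$. Since $\cosh r-1\le r^2$ for $|r|\le1$, we have $\mu\le1+2p/(1+pM)$, and $\mu^M\le e^2$. Therefore $\sum_{n<M}R^n\le e^2\e^2B$.

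\smallskip

\noindent{\it The conclusion.} We sum \eqref{onestep} over $n<M$ and use $E^M\ge0$ and Lemma \ref{lem:init}. This gives
$$
\sum_{n=0}^{M-1}\tau\cV^n\le C\,\frac{\e^2}{\delta}\TV(u_h^0)+2\kappa\Lambda T\|u_h^0\|_1 .
$$
Finally, $\e^2/\delta=(192/\gamma)^2\delta(1+pM)$ and $hpM\le\kappa LT$, and \eqref{main} follows.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
We have $Q_0\TV(u_h^n)\le\cV^n$ and, by \eqref{Z}, $\|u_h^{n+1}-u_h^n\|_1\le\tau\cV^n$. In view of \eqref{L1} and \eqref{main}, we only need the standard bound $\TV(u_h^0)\le C(N,\kappa)\TV(u^0)$.

By \eqref{mesh} and the isoperimetric inequality, $|K|\ge ch^N$ and $|\partial K|\le Ch^{N-1}$. A ball $B_K$ of radius $3h$ centered in $K$ contains all neighbors of $K$. Poincar\'e's inequality then gives $|u_K^0-u_{K'}^0|\le Ch^{1-N}|Du^0|(B_K)$. The balls $B_K$ have bounded overlap, and the bound follows by summation.
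\end{proof}

\section{The growth of the variation at a fixed time}\label{sec:counter}

\subsection*{The general strategy}
We take ${\bf A}(u)=u\,e_2$ and the Lax--Friedrichs scheme with any constant $Q\ge1$, and we keep $\theta=2\tau/h$ fixed. A \emph{diagonal mesh} of $\R^2$ is obtained by cutting each square $(ih,(i+1)h)\times(jh,(j+1)h)$ along one of its diagonals. If $N>2$, we take the products of these triangles with the cubes of the grid $h\Z^{N-2}$. All such meshes satisfy \eqref{mesh}, with $h\sqrt N$ in place of $h$ and $\kappa=\kappa(N)$. Condition \eqref{cfl}, with $L=Q$, implies
\begin{equation}\label{theta}
(2+\sqrt2)\,Q\theta<1 .
\end{equation}

The choice of the diagonals tilts a horizontal front. We send such a front through about $|\log h|$ bands, each of which wrinkles it on a finer scale than the preceding one. The bands are thin enough for all the wrinkles to be present at time $1$. In this section $c$ and $C$ denote positive constants which depend only on $Q$ and $\theta$.

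\subsection*{The column sums}
Let $N=2$, let $1/h$ be an integer, let the mesh be $1$-periodic in $x_1$, and take the datum ${\bf 1}_{\{x_2<0\}}$. The solution takes values in $[0,1]$ and differs from the datum in finitely many rows.

In the square $(i,j)$, let $u^+_{ij}$ and $u^-_{ij}$ be the values in the triangles containing the top and the bottom side. Put $s_{ij}=1$ if the top triangle contains the right side, and $s_{ij}=-1$ otherwise. The values along the right and left sides are then $u_{ij}^{s_{ij}}$ and $u_{ij}^{-s_{ij}}$.

The upward fluxes through the diagonal and through the top side, multiplied by the lengths of these edges and divided by $h$, are
$$
\frac{u^-_{ij}+u^+_{ij}}2+\frac Q{\sqrt2}(u^-_{ij}-u^+_{ij})
\quad\text{and}\quad
\frac{u^+_{ij}+u^-_{i,j+1}}2+\frac Q2(u^+_{ij}-u^-_{i,j+1}).
$$
Let $w_k=(1+\sqrt2)Q/2$ for even $k$ and $w_k=Q/2$ for odd $k$. If $\tilde u^\pm_{ij}$ is the value across the vertical side of the triangle, one step of the scheme adds to $u_{ij}^\pm$ the amount
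\begin{equation}\label{incr}
\theta\big[w_0(u^\mp_{ij}-u^\pm_{ij})+w_1(\tilde u^\pm_{ij}-u^\pm_{ij})+g^\pm_{ij}\big],
\end{equation}
where
$$
g^+_{ij}=\frac{1-Q}2(u^-_{ij}-u^-_{i,j+1}),\qquad g^-_{ij}=\frac{1+Q}2(u^+_{i,j-1}-u^+_{ij}).
$$
Since $\sum_j(g^+_{ij}+g^-_{ij})=1$, we can define a number $\sigma_i$ by
\begin{equation}\label{sigma}
\sum_jg_{ij}^{s_{ij}}=\frac{1-Q\sigma_i}2,\qquad\sum_jg_{ij}^{-s_{ij}}=\frac{1+Q\sigma_i}2 .
\end{equation}
If $s_{ij}$ does not depend on $j$, then $\sigma_i=s_{ij}$. For a sequence $\sigma$, let $S\sigma$ be given by $(S\sigma)_{2i}=Q\sigma_i/2$ and $(S\sigma)_{2i+1}=0$.

We sum the left and the right values of each column, and set
$$
\phi_{2i}=\sum_j\big(u_{ij}^{-s_{ij}}-{\bf 1}_{\{j<0\}}\big),\qquad
\phi_{2i+1}=\sum_j\big(u_{ij}^{s_{ij}}-{\bf 1}_{\{j<0\}}\big),\qquad G_k=w_k(\phi_k-\phi_{k+1}).
$$
We now restore the time index. With $J=G^n-S\sigma^n$, \eqref{incr} and \eqref{sigma} give
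$$
\phi_k^{n+1}=\phi_k^n+\theta\big(\tfrac12+J_{k-1}-J_k\big).
$$
Hence $G^{n+1}=RG^n+(I-R)S\sigma^n$, where
$$
(Rf)_k=f_k+\theta w_k(f_{k-1}-2f_k+f_{k+1}).
$$
Since $G^0=0$, we obtain the exact formula
\begin{equation}\label{duhamel}
G^M=\sum_{l=0}^{M-1}R^l(I-R)S\sigma^{M-1-l}.
\end{equation}

All these sequences have period $2/h$ in $k$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ the inner product and the norms for the weights $h/w_k$ on one period, whose total mass is a constant. Counting only the jumps across diagonals and vertical sides, we see that
\begin{equation}\label{TVG}
\text{the variation of $u_h^M$ in one period in $x_1$ is at least $\|G^M\|_1$.}
\end{equation}
By \eqref{theta}, $2\theta(w_0+w_1)<1$. Thus $R$ has nonnegative entries and does not increase the supremum norm. It is self-adjoint and, by the Cauchy--Schwarz inequality,
$$
0\le\langle(I-R)f,f\rangle=\theta h\sum_k(f_{k+1}-f_k)^2\le2\theta(w_0+w_1)\|f\|_2^2\le\|f\|_2^2 .
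$$
Its spectrum is therefore in $[0,1]$, and
\begin{equation}\label{spectral}
\|R^l(I-R)f\|_2\le\frac{\|f\|_2}{l+1}.
\end{equation}

We also need to locate the front. We show at the end of the section that, for $n\le1/\tau$ and any choice of the diagonals,
\begin{equation}\label{front}
\big|(u^\pm_{ij})^n-{\bf 1}_{\{j<\theta n/2\}}\big|\le Ch^{-1}\exp\big(-h^{1/2}|j-\theta n/2|\big).
\end{equation}

\subsection*{The result}
The next theorem shows that the sum in \eqref{main} cannot be replaced by a supremum.

\begin{theorem}\label{th:counter}
Let $N\ge2$ and ${\bf A}(u)=u\,e_2$, and consider the Lax--Friedrichs scheme with any $Q\ge1$ and any fixed ratio $\tau/h$ for which \eqref{cfl} holds on diagonal meshes. There are a cube, a constant $c>0$ and a sequence of diagonal meshes with $h\to0$ such that, if $u^0$ is the characteristic function of the cube and $M=\lfloor1/\tau\rfloor$,
$$
\TV(u_h^M)\ge c\,|\log h|^{1/2}.
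$$
\end{theorem}

\begin{proof}
{\it The reduction to a flat front.} In $M$ steps the scheme carries information over a distance at most $Mh\le2/\theta$ in each coordinate. Take the cube $\{-2b<x_2<0,\ |x_i|<b\text{ for }i\ne2\}$, with $b\ge4/\theta+3$ an integer. In the box $\{|x_2|<2/\theta+1,\ |x_i|<2\text{ for }i\ne2\}$, the function $u_h^M$ coincides with the solution starting from ${\bf 1}_{\{x_2<0\}}$. The latter does not depend on $x_3,\dots,x_N$, solves the planar scheme, and has no jumps where $|x_2|>2/\theta$. By \eqref{TVG}, it suffices to choose periodic diagonals such that $\|G^M\|_1\ge c|\log h|^{1/2}$.

\smallskip

\noindent{\it The mesh.} Let $h=4^{-d}$, with $d$ a large multiple of $4$. Note that $4^d\le M\le C4^d$. For integers $3d/4\le q\le d$, put
$$
j_q=\lceil\theta(M-4^q)/2\rceil,\qquad r^q_i=(-1)^{\lfloor i/2^q\rfloor}.
$$
Given signs $\epsilon_q=\pm1$, to be chosen below, we set
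$$
s_{ij}=\epsilon_qr^q_i\quad\text{if}\quad j_{q+1}\le j<j_q\ \text{ and }\ 3d/4\le q<d,
$$
and $s_{ij}=1$ in all other rows. This mesh is $1$-periodic in $x_1$.

We compare $\sigma^{M-1-l}$ with the pattern of the band which contains the front. Let $\bar\sigma^l=\epsilon_qr^q$ if $4^q\le l<4^{q+1}$ with $3d/4\le q<d$, and $\bar\sigma^l=1$ for the other $l$. Let $\bar G$ be the sum \eqref{duhamel} with $\bar\sigma^l$ in place of $\sigma^{M-1-l}$. It telescopes on each range of $l$, and the first and last ranges give terms bounded by $Q$. Hence
\begin{equation}\label{Gbar}
\Big\|\bar G-\sum_{q=3d/4}^{d-1}\epsilon_q\Gamma^q\Big\|_\infty\le2Q,\qquad\text{where}\quad\Gamma^q=\big(R^{4^q}-R^{4^{q+1}}\big)Sr^q .
\end{equation}

\smallskip

\noindent{\it The contribution of one band.} We claim that $\|\Gamma^q\|_1\ge c$. Let $\omega=\pi2^{-q-1}$, and let $\zeta$ be the smaller root of
$$
(2w_0-\zeta)(2w_1-\zeta)=4w_0w_1\cos^2\omega .
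$$
The two roots are positive, with sum $2(w_0+w_1)$ and product $4w_0w_1\sin^2\omega$. Thus $c\le4^q\zeta\le C$. Define
$$
f_k=\sin(\omega(k+1))\ \text{ for even }k,\qquad f_k=\frac{2w_0-\zeta}{2w_0\cos\omega}\,\sin(\omega(k+1))\ \text{ for odd }k .
$$
Substitution shows that $Rf=(1-\theta\zeta)f$. The period of $f$ divides $2/h$, and $\|f\|_\infty\le C$. Since $f_{2i}=\sin(\pi(i+\frac12)2^{-q})$ has the sign of $r_i^q$, we have $\langle Sr^q,f\rangle\ge c$. Therefore, for large $d$,
$$
C\|\Gamma^q\|_1\ge\langle\Gamma^q,f\rangle=\big((1-\theta\zeta)^{4^q}-(1-\theta\zeta)^{4^{q+1}}\big)\langle Sr^q,f\rangle\ge c .
$$

\smallskip

\noindent{\it The choice of the signs.} For independent uniform signs and real $a_q$, Khintchine's inequality states that $\E|\sum\epsilon_qa_q|\ge c(\sum a_q^2)^{1/2}$. With $d/4$ terms, the right-hand side is at least $cd^{-1/2}\sum|a_q|$. Applying this for each $k$, we get
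$$
\E\Big\|\sum_q\epsilon_q\Gamma^q\Big\|_1\ge cd^{-1/2}\sum_q\|\Gamma^q\|_1\ge c\sqrt d .
$$
By \eqref{Gbar} we can fix the signs so that $\|\bar G\|_1\ge c\sqrt d-C$.

\smallskip

\noindent{\it The estimate of the error.} The sums in \eqref{sigma} telescope in each band. Thus $\sigma_i^n$ is an affine function, with bounded coefficients, of at most $Cd$ values of the solution, all in the rows $j_q$ and $j_q-1$. In particular, $|\sigma_i^n|\le Cd$. If those values are replaced by $1$ at and below the lower end of some band, and by $0$ at and above its upper end, this function returns the sign $s_{ij}$ of that band.

For $n=M-1-l$ we have $j_q-\theta n/2=\theta(l-4^q)/2+O(1)$. If $|l-4^q|\ge h^{-2/3}$ for all $3d/4\le q\le d$, it then follows from \eqref{front} that
$$
\|\sigma^{M-1-l}-\bar\sigma^l\|_\infty\le Cdh^{-1}\exp(-ch^{-1/6}).
$$
There are at most $Cdh^{-2/3}$ other values of $l$, and they all exceed $h^{-3/4}/2$. Using \eqref{duhamel} and \eqref{spectral}, we find
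$$
\|G^M-\bar G\|_1\le C\|G^M-\bar G\|_2\le Cd^2h^{1/12}+Cdh^{-2}\exp(-ch^{-1/6}),
$$
which tends to $0$ as $d\to\infty$. Hence $\|G^M\|_1\ge c\sqrt d$ for large $d$. Since $d=|\log h|/\log4$, the proof is complete.
\end{proof}

\subsection*{The width of the front}
It remains to prove \eqref{front}. We use exponential weights, in the manner of Davies \cite{Da}. Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $\ell^2$ over the triangles in one period in $x_1$, and $\mathcal E(v)=\sum_{\{K,K'\}}(v_K-v_{K'})^2$.

Let $\Pi$ be the matrix of one step of the scheme. Its entries are nonnegative. Its rows and columns sum to $1$, because the scheme preserves constants and mass and all triangles have the same area. By \eqref{theta}, $\Pi_{KK}\ge1/2$, while $\Pi_{KK'}+\Pi_{K'K}\ge\theta Q$ for neighbors. Summing the inequalities
$$
(\Pi v)_K^2\le(\Pi(v^2))_K-\Pi_{KK}\sum_{K'}\Pi_{KK'}(v_K-v_{K'})^2,
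$$
we get $\|\Pi v\|^2\le\|v\|^2-c\,\mathcal E(v)$. We also have $\|\Pi v-v\|^2\le C\mathcal E(v)$ and $\mathcal E(v)\le C\|v\|^2$.

Let $j(K)$ be the row of $K$. For $|\alpha|\le1$, let $\Pi_\alpha$ be the matrix with entries $e^{\alpha(j(K)-j(K'))}\Pi_{KK'}$. Then $\Pi_\alpha=\Pi+\alpha\Pi'+O(\alpha^2)$ in operator norm, where $\Pi'$ only couples triangles across horizontal sides. Across such a side, the upper triangle takes the lower value with coefficient $\theta(Q+1)/2$, and the lower triangle takes the upper value with coefficient $\theta(Q-1)/2$. Since every triangle has exactly one horizontal side,
$$
(v,\Pi'v)=\theta\sum_{i,j}v^+_{ij}v^-_{i,j+1}=\frac\theta2\|v\|^2+O(\mathcal E(v)).
$$
It follows that
$$
\begin{aligned}
\|\Pi_\alpha v\|^2&\le(1+\alpha\theta+C\alpha^2)\|v\|^2-c\,\mathcal E(v)+C|\alpha|\,\mathcal E(v)^{1/2}\|v\|\\
&\le(1+\alpha\theta+C\alpha^2)\|v\|^2 .
\end{aligned}
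$$
Thus every periodic solution $v^n$ of the scheme satisfies
$$
\|e^{\alpha(j-\theta n/2)}v^n\|\le e^{C\alpha^2n}\|e^{\alpha j}v^0\| .
$$
We apply this to $v^n=u_h^n$ with $\alpha=h^{1/2}$, and to $v^n=1-u_h^n$ with $\alpha=-h^{1/2}$. In both cases $\alpha^2n\le2/\theta$ and $\|e^{\alpha j}v^0\|^2\le Ch^{-3/2}$. This proves \eqref{front}.

\end{document}
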